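\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amssymb,amsmath,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\cX}{\mathcal X}\newcommand{\cY}{\mathcal Y}\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}\newcommand{\cC}{\mathcal C}\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}\newcommand{\cL}{\mathcal L}\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}\newcommand{\eps}{\varepsilon}\newcommand{\sS}{\mathsf S}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Exp}{E}\DeclareMathOperator{\Var}{Var}\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\vol}{vol}\DeclareMathOperator{\sgn}{sgn}\DeclareMathOperator{\logit}{logit}

\begin{document}
\title{Third-Order Coding Rates for Channels with State}
\author{Claude}
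\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider discrete memoryless channels whose state sequence is known to the encoder and the decoder. Tomamichel and Tan found the second-order coding rate for arbitrary state processes when there is no cost constraint and each constituent channel has a unique optimal input and positive dispersion. We remove these three assumptions and go one order further. For every channel without cost constraint, every state sequence and every error probability, we determine the logarithm of the maximal code size up to an additive constant. The formula extends to cost constraints outside one degenerate regime, in which we show that it can fail. With a single state, this gives the third-order term of every discrete memoryless channel: the coefficient of $\log n$ is $0$, $\frac14$, $\frac13$ or $\frac12$, and all four values occur. With i.i.d.\ states it can be any number in $[0,\frac12]$.
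\end{abstract}

\section{Introduction}
How many messages can be sent in $n$ uses of a discrete memoryless channel (DMC) with average error probability $\eps$, if the channel depends on a state sequence that both terminals know in advance? Tomamichel and Tan \cite[Thm.~4]{TT14} gave the second-order coding rate for an arbitrary finite-valued state process. For i.i.d.\ and Markov states they determined the logarithm of the maximal code size $M^*$ up to $O(\log n)$. These results assume that each constituent channel has positive dispersion and a unique capacity-achieving input distribution (or at least the same information variance for all such distributions), and that inputs have no cost. Our aim is to determine $\log M^*$ up to $O(1)$ without such assumptions. This includes the corresponding question for a DMC without state, which to our knowledge was open.

\subsection{Main Results and Technical Contributions}
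The main result, Theorem~\ref{thm:main}, concerns a fixed state sequence. It expresses $\log M^*$ through a finite-dimensional optimization, with an error $O(1+\Phi^{-1}(\eps)^2)$ that is uniform in the blocklength, the state sequence and $\eps$. The logarithmic term is a volume. It counts the values of the pair (output type, log-likelihood) that are produced by nearly optimal input compositions.

Theorem~\ref{thm:explicit} evaluates the formula. For every DMC and every $\eps\in(0,1)$ it gives
\begin{equation}
\log M^*=nC+\sqrt{nV_\eps}\,\Phi^{-1}(\eps)+a_\eps n^{1/3}+\kappa_\eps\log n+O(1),\qquad \kappa_\eps\in\{0,\tfrac14,\tfrac13,\tfrac12\},\label{eq:dmc}
\end{equation}
with explicit coefficients. Here $a_\eps=0$ unless the channel is exotic and $\eps>\frac12$. The coefficient $\kappa_\eps$ can depend on input symbols that no capacity-achieving distribution uses.

Since Theorem~\ref{thm:main} is uniform, it can be averaged over any state process. Theorem~\ref{thm:general} extends \cite[Thm.~4]{TT14} to all channels, with or without costs. Theorem~\ref{thm:iid} gives expansions up to $O(1)$ for all channels without costs and with i.i.d.\ or ergodic Markov states.

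One regime is excluded from Theorem~\ref{thm:main}: a cost constraint, together with $\eps<\frac12$ and a dispersion that is positive but tends to zero. Proposition~\ref{prop:counter} shows that the formula can fail there. In that regime we obtain only the second-order rate.

\subsection{Related Work}
The normal approximation for DMCs is due to Strassen \cite{Str}, Hayashi \cite{Hay} and Polyanskiy, Poor and Verd\'u \cite{PPV}. When $V_\eps>0$, the third-order term lies between $O(1)$ \cite{PPV} and $\frac12\log n+O(1)$ \cite{TT13}. The upper value is attained if the reverse dispersion is positive \cite[Cor.~54]{Pol}, and finer estimates for that case are in \cite{Mou,YKE}. Altu\u{g} and Wagner \cite{AW} showed that the lower value is attained by symmetric singular channels. They treated asymmetric singular channels only for constant-composition codes, and noted that it was unknown whether other values occur. For exotic channels the known bounds on $\log M^*-nC$ were $O(n^{1/3})$ for $\eps>\frac12$ \cite[Thm.~48]{PPV} and $\frac12\log n+O(1)$ for $\eps=\frac12$ \cite{TT13}. Third-order bounds with costs or a fixed composition appear in \cite{KV,SMG}.

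Several ideas below come from this literature. The direct part uses the random-coding union bound \cite{PPV} with multivariate anti-concentration, as Scarlett, Martinez and Guill\'en i F\`abregas \cite{SMG} did. The converse uses a non-product output measure. It combines the concentration on a thin set of output types from \cite{Pol13,AW} with the decaying weights of \cite{TT13}, and it is a weighted form of Shtarkov's maximum-likelihood measure \cite{Sht}. The switch between small and large variance in Theorem~\ref{thm:general} is analogous to the timid/bold feedback coding of Wagner, Shende and Altu\u{g} \cite{WSA}.

\subsection{Paper Organization}
Section~\ref{sec:prelim} contains the definitions. Sections~\ref{sec:fixed} and~\ref{sec:random} state the results for fixed and for random states. Section~\ref{sec:tools} proves two probabilistic bounds. Theorem~\ref{thm:main} is proved in Section~\ref{sec:pfmain}, Theorem~\ref{thm:explicit} in Section~\ref{sec:pfexplicit}, and the results for random states in Section~\ref{sec:pfrandom}. The Appendix proves Proposition~\ref{prop:counter}.

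\section{Preliminaries and Definitions}\label{sec:prelim}
\subsection{Basic Definitions}
The alphabets $\cX,\cY,\cS$ are finite, logarithms are natural, and $|\cdot|$ is the Euclidean norm. The channel in state $s$ is $W_s$, its capacity is $C_s$, and $\cY_s$ is the set of outputs it can produce. A \emph{letter} is a pair $a=(s,x)$, and $W_a:=W_s(\cdot|x)$. Besides the mutual information $I(P,W_s)$ we use
\[
V(P,W_s):=\sum_xP(x)\Var_{W_{s,x}}\Big[\log\frac{W_{s,x}}{PW_s}\Big],
\]
which is continuous, hence bounded, in $P$ \cite[Lem.~62]{PPV}.

Letters have costs $b_a\ge0$, and an input is \emph{admissible} if $\sum_ib_{s_i,x_i}\le n\Gamma$. We assume $\Gamma>\max_s\min_xb_{s,x}$ throughout. (The weak inequality is needed for every state sequence to have an admissible input.) The case $\Gamma=\infty$ means no cost constraint.

Let $\Phi$ be the standard normal distribution function, and put
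\[
z:=\Phi^{-1}(\eps),\qquad\zeta:=1+z^2 .
\]
A superscript $\pm$ refers to the sign of $z$. The positive constants $K$ and $c$ may change from line to line. They, and the constants implied by $O(\cdot)$ and $\asymp$, depend only on $W,b,\Gamma$, and on a parameter $\eta$ where one is present.

\subsection{Codes for Channels with States}
Given $s^n$, the channel is $\prod_iW_{s_i}$. Let $\eps^*(M;s^n)$ be the least average error probability of a code with $M$ admissible codewords, and let $M^*(\eps;s^n)$ be the largest $M$ with $\eps^*(M;s^n)\le\eps$. If the states are random and known noncausally at both terminals, the least error probability is $\eps^*(M):=\Exp[\eps^*(M;S^n)]$, and $M^*(\eps;P_{S^n})$ is defined from it in the same way.

Let $C_\eps$ be the $\eps$-capacity. As in \cite{TT14}, for $\beta\in[\frac12,1)$ the \emph{second-order coding rate} $\Lambda(\eps,\beta)$ is the supremum of all $r$ such that
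\[
\liminf_{n\to\infty}n^{-\beta}\big[\log M^*(\eps_n;P_{S^n})-nC_\eps\big]\ge r
\]
for some sequence with $\limsup\eps_n\le\eps$.

\subsection{Compositions and the Volume Functional}
Fix $s^n$. Let $n_s$ be the number of occurrences of $s$ and $t(s):=n_s/n$. States that do not occur are deleted. A \emph{composition} is a real vector $k=(k_a)\ge0$ with $\sum_xk_{s,x}=n_s$ for all $s$. Let $\cA$ be the polytope of compositions with $\sum_ak_ab_a\le n\Gamma$. Put $P_{k,s}:=k_{s,\cdot}/n_s$, $Q_{k,s}:=P_{k,s}W_s$, and
\[
I(k):=\sum_sn_sI(P_{k,s},W_s),\qquad V(k):=\sum_sn_sV(P_{k,s},W_s),\qquad F(k):=I(k)+z\sqrt{V(k)} .
\]
Let $nC(t):=\max_\cA I$, and let $\Pi$ be the set of maximizers. Let $nV^-(t)$ and $nV^+(t)$ be the minimum and maximum of $V$ on $\Pi$. Without costs, $C(t)=\sum_st(s)C_s$ and $V^\pm(t)=\sum_st(s)V_s^\pm$, where $V_s^\pm$ are the extreme values of $V(P,W_s)$ over capacity-achieving $P$. With costs, $C(t)$ allows the budget to be shared among the states.

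For an output $y^n$, let $\tau_{s,y}$ count the positions with $(s_i,y_i)=(s,y)$. We regard $\tau$ as a vector in $\mathbb Z^{d-1}$ by omitting one $y\in\cY_s$ for each $s$, so that $d=1+\sum_s(|\cY_s|-1)$. Let $\cT_\tau$ be the set of outputs with counts $\tau$. The statistic of interest is
\[
U:=(\tau,\ell)\in\mathbb R^d,\qquad\ell:=\sum_i\log W_{a_i}(Y_i),\qquad a_i=(s_i,x_i).
\]
It is a sum $\sum_i\omega(a_i,Y_i)$ of independent bounded vectors. Let $m_a$ and $\Sigma_a$ be the mean and covariance of $\omega(a,Y)$ for $Y\sim W_a$. With $\mathbb B$ the unit ball, define
\[
m(k):=\sum_ak_am_a,\qquad\Sigma(k):=\Id+\sum_ak_a\Sigma_a,\qquad\cE(k):=m(k)+\Sigma(k)^{1/2}\mathbb B .
\]
The ellipsoid $\cE(k)$ describes the typical values of $U$ for a codeword of composition $k$. Finally, put $\cN:=\prod_sn_s^{(|\cY_s|-1)/2}$ and
\begin{equation}
\Psi(s^n,z):=\sup_{\gamma\in\mathbb R}\Big\{\gamma+\log\vol\bigcup_{k\in\cA:\,F(k)\ge\gamma}\cE(k)\Big\}-\log\cN .\label{eq:Psi}
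\end{equation}

\section{Results for a Fixed State Sequence}\label{sec:fixed}
\subsection{The General Formula}
\begin{theorem}[Code size up to a constant]\label{thm:main}
Fix $\eta>0$. For all $n$, $s^n$ and $\eps\in(0,1)$,
\begin{equation}
\big|\log M^*(\eps;s^n)-\Psi(s^n,z)\big|\le K(1+z^2),\label{eq:main}
\end{equation}
provided that at least one of the following holds:
\textup{(i)} $\Gamma=\infty$;
\textup{(ii)} $\eps\ge\frac12$;
\textup{(iii)} $V^-(t)=0$ or $V^-(t)\ge\eta$.
\end{theorem}
For a single state, (iii) holds with some $\eta$, so every DMC with a cost constraint is covered. The order of the remainder is optimal: a channel with one output has $\Psi=O(1)$, while $\log M^*=\log\lfloor1/(1-\eps)\rfloor\sim z^2/2$ as $\eps\to1$. The proviso cannot be dropped either.

\begin{proposition}\label{prop:counter}
There are a two-state channel with a cost constraint, a fixed $\eps<\frac12$, and state sequences of unbounded length for which $\log M^*(\eps;s^n)\ge\Psi(s^n,z)+\frac14\log n-O(1)$.
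\end{proposition}

\subsection{Explicit Expansions}
Now let $\Gamma=\infty$, and let $Q_s^*$ be the capacity-achieving output distribution of $W_s$. For $a=(s,x)$ put
\[
\delta_a:=C_s-D(W_a\|Q_s^*)\ge0,\qquad v_a:=\Var_{W_a}[\log(W_a/Q_s^*)] .
\]
Call $a$ \emph{tight} if $\delta_a=0$. Let $\cL^0$ be the set of letters used by some capacity-achieving input distribution. Let $\cL^\pm\subseteq\cL^0$ be the set of letters used by one that attains $V_s^\pm$. These three sets consist of tight letters, and each reaches every output of every state.

A set $\cL$ of letters is \emph{singular} if, for each $s$ and $y$, the positive numbers among $W_{s,x}(y)$, $(s,x)\in\cL$, have a common value $\xi_s(y)$. For $\cL\in\{\cL^-,\cL^0,\cL^+\}$ define
\[
\kappa(\cL):=\begin{cases}
0&\text{if the set of tight letters is singular},\\
\frac14&\text{if it is not, but $\cL$ is singular and $\Exp_{W_a}[\log(W_a/\xi_s)]=0$ for all tight $a$},\\
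\frac12&\text{otherwise}.
\end{cases}
\]
Extending the terminology of \cite{PPV}, call $W$ \emph{exotic} if all $V_s^+$ vanish but $v_a>0$ for some tight $a$. Put $\kappa^0:=\kappa(\cL^0)$, and
\[
\kappa^\pm:=\begin{cases}
\kappa(\cL^\pm)&\text{if }\max_sV_s^\pm>0,\\
\frac13&\text{if the sign is $+$ and $W$ is exotic},\\
0&\text{otherwise}.
\end{cases}
\]

If $W$ is not exotic, put $J(t):=0$. If it is, call $e\in\mathbb R^\cX$ a \emph{direction} for state $s$ if $\sum_xe_x=0$, $e_x\ge0$ for $(s,x)\notin\cL^0$, and $e_x=0$ for $(s,x)$ not tight. With $\chi_s(e):=\sum_y(eW_s)(y)^2/Q_s^*(y)$, put
\[
J_s:=\max\Big\{\Big(\sum_xe_xv_{s,x}\Big)^2:\ e\text{ a direction},\ \chi_s(e)\le1\Big\},\qquad J(t):=\sum_st(s)J_s .
\]
This maximum exists. Indeed, the image of the directions under $e\mapsto(eW_s,\sum_xe_xv_{s,x})$ is a closed cone. A direction with $eW_s=0$ leads from one capacity-achieving distribution to another, so it has $\sum_xe_xv_{s,x}=0$.

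\begin{theorem}[Third-order term]\label{thm:explicit}
Let $\Gamma=\infty$, and suppose $t(s)\ge\eta$ for all $s\in\cS$. For $z\ne0$,
\begin{equation}
\log M^*(\eps;s^n)=nC(t)+z\sqrt{nV^\pm(t)}+\frac34\Big(\frac{nJ(t)}2\Big)^{1/3}z_+^{4/3}+\kappa^\pm\log n+O\big(\zeta+\big|\log|z|\big|\big),\label{eq:explicit}
\end{equation}
where $z_+=\max\{z,0\}$. For $z=0$, $\log M^*(\frac12;s^n)=nC(t)+\kappa^0\log n+O(1)$.
\end{theorem}
With one state this is \eqref{eq:dmc}. In particular, a singular DMC, symmetric or not, has third-order term $O(1)$.

\subsection{Examples}
\begin{example}[An unused input matters]
The binary erasure channel with erasure probability $\frac12$ has $\kappa=0$. Add a third input that yields $0$, $1$ and the erasure with probabilities $\frac q2,\frac q2,1-q$, where $q$ has binary entropy $\frac12\log2$. The capacity, the dispersion and the unique optimal input distribution do not change. The new letter is tight and has $\Exp[\log(W_a/\xi)]=(\frac12-q)\log2\ne0$. So the third-order term becomes $\frac12\log n$, although the reverse dispersion is zero.
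\end{example}

\begin{example}[The values $\frac13$ and $\frac14$]\label{eg:star}
Let $W^\star$ have the three rows
\[
(\tfrac14,\tfrac14,\tfrac14,\tfrac14,0,0,0,0),\qquad(0,0,0,0,\tfrac14,\tfrac14,\tfrac14,\tfrac14),\qquad(\tfrac12,\tfrac18,\tfrac18,\tfrac18,\tfrac18,0,0,0).
\]
Each row has entropy $\log4$. Hence $C=\log2$, all letters are tight, and only the first two are used. The channel is exotic, with $v_3=(\log2)^2$. The least value of $\chi(e)$ with $e_3=1$ is $\frac{15}{16}$, so $J=\frac{16}{15}(\log2)^4$. The coefficient of $\log n$ is $0$, $\frac14$ or $\frac13$ according as $\eps<\frac12$, $\eps=\frac12$ or $\eps>\frac12$. If the output of $W^\star$ is erased with probability $\frac12$, the dispersion becomes positive and the third-order term is $\frac14\log n$ for every $\eps$.
\end{example}

\section{Results for Random States}\label{sec:random}
Let $T_{S^n}$ be the type of $S^n$, and let $Z,Z_0$ be standard normal variables, independent of each other and of the states.

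\subsection{General States}
\begin{theorem}\label{thm:general}
Let the state process be arbitrary.
\begin{enumerate}
\item[(a)] If $\Gamma=\infty$, then for all $n$ and $M$,
\[
\Pr\big[\Psi(S^n,Z)+K(1+Z^2)<\log M\big]\le\eps^*(M)\le\Pr\big[\Psi(S^n,Z)-K(1+Z^2)<\log M\big].
\]
\item[(b)] With or without costs, for all $\eps\in(0,1)$ and $\beta\in[\frac12,1)$,
\[
\Lambda(\eps,\beta)=\sup\Big\{r:\ \limsup_{n\to\infty}\Pr\Big[nC(T_{S^n})+Z\sqrt{nV^{\sgn Z}(T_{S^n})}\le nC_\eps+n^\beta r\Big]\le\eps\Big\}.
\]
\end{enumerate}
\end{theorem}
If $\Gamma=\infty$ and $V_s^-=V_s^+>0$ for all $s$, part (b) is \cite[Thm.~4]{TT14}.

\subsection{I.i.d.\ and Markov States}
\begin{theorem}\label{thm:iid}
Let $\Gamma=\infty$. Let the states be i.i.d., or an irreducible aperiodic Markov chain, with stationary distribution $\pi>0$. Put $V^*:=\lim\frac1n\Var[\sum_iC_{S_i}]$. For fixed $\eps$, the following hold, with constants that may depend on $\eps$ and on the process.
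\begin{enumerate}
\item[(a)] Suppose $V^*>0$ and $W$ is not exotic. Let $q$ be the $\eps$-quantile of $\mathsf Y:=\sqrt{V^*}Z_0+\sqrt{V^{\sgn Z}(\pi)}\,Z$. Then
\[
\log M^*(\eps;P_{S^n})=nC(\pi)+q\sqrt n+\Exp\big[\kappa^{\sgn Z}\,\big|\,\mathsf Y=q\big]\log n+O(1).
\]
\item[(b)] Suppose $V^*>0$ and $W$ is exotic. With $\alpha:=\frac34(J(\pi)/2)^{1/3}$,
\[
\log M^*(\eps;P_{S^n})=nC(\pi)+z\sqrt{nV^*}+\alpha\Exp[Z_+^{4/3}]\,n^{1/3}+\frac{z\alpha^2\Var[Z_+^{4/3}]}{2\sqrt{V^*}}\,n^{1/6}+\frac16\log n+O(1).
\]
\item[(c)] If $V^*=0$, the expansion of Theorem~\ref{thm:explicit} holds with $t=\pi$.
\end{enumerate}
\end{theorem}
Under the assumptions of \cite{TT14}, this replaces the $O(\log n)$ remainder in \cite[Thms.~6 and~8]{TT14} by $\kappa^0\log n+O(1)$.

\begin{example}[A continuum of coefficients]
Take two equally likely i.i.d.\ states. In the first, the channel is $W^\star$ with all cyclic shifts of its third row added as inputs. In the second, there is a single output. Then $V^*>0$, $V^-(\pi)=0<V^+(\pi)$, $\kappa^-=0$ and $\kappa^+=\frac12$. The coefficient of $\log n$ is $\frac12\Pr[Z>0\,|\,\mathsf Y=q]$. It takes every value in $(0,\frac12)$ as $\eps$ ranges over $(0,1)$.
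\end{example}

\section{Statements and Proofs of Probabilistic Bounds}\label{sec:tools}
In this section $Y_1,\dots,Y_n$ are independent. A \emph{bounded sum} is a sum $\sum_if_i(Y_i)$ with $|f_i|\le K$. It is \emph{centered} if each summand has mean zero.

\begin{lemma}[Local bound]\label{lem:local}
Let $\mathsf X$ be a bounded sum in $\mathbb R^d$ and $\Xi$ a real centered bounded sum. For every unit cube $\cI$,
\[
\Exp\big[e^\Xi\,1\{\mathsf X\in\cI\}\big]\le\frac{Ke^{K\Var\Xi}}{\sqrt{\det(\Id+\Cov\mathsf X)}} .
\]
\end{lemma}
\begin{proof}
First let $\Xi=0$. Esseen's inequality \cite{Ess} states that $\Pr[\mathsf X\in\cI]\le K(c,d)\int_{|\theta|\le c}|\Exp e^{\mathrm i\langle\theta,\mathsf X\rangle}|\,\mathrm d\theta$. For small $\theta$ and an independent copy $f_i'$ of $f_i=f_i(Y_i)$,
\[
|\Exp e^{\mathrm i\langle\theta,f_i\rangle}|^2=\Exp\cos\langle\theta,f_i-f_i'\rangle\le\exp\big(-c\,\theta^\top\Cov(f_i)\theta\big).
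\]
So the integrand is at most $K\exp(-c\,\theta^\top(\Id+\Cov\mathsf X)\theta)$, and integration gives the claim.

In general, $\Exp e^\Xi\le e^{K\Var\Xi}$. Tilting by $e^\Xi$ preserves independence and multiplies the law of each $Y_i$ by a density bounded below. It therefore shrinks $\Cov\mathsf X$ by at most a constant factor. Apply the first case to the tilted law.
\end{proof}

Let $\sS$ be a real bounded sum with mean $\mu$ and variance $\sigma^2\ge0$. Call $R\ge0$ \emph{tame} if
\[
\Pr[\sS\in\cI,\ R>l]\le\frac{Ke^{-cl}}{1+\sigma}\qquad\text{for all unit intervals $\cI$ and all $l\ge0$}.
\]
Sums of boundedly many tame variables, and constant multiples of them, are tame. By Lemma~\ref{lem:local}, so are:
\begin{enumerate}
\item[(T1)] $|\Xi|$, for a centered bounded sum $\Xi$ with $\Var\Xi\le1$;
\item[(T2)] $\Xi^2/N$, for a centered bounded sum $\Xi$ with $N$ summands;
\item[(T3)] a standard exponential variable independent of the $Y_i$.
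\end{enumerate}
For (T1), apply the lemma to $\pm\Xi$. For (T2), the event is empty unless $l\le KN$. In that case apply the lemma to $\pm c\sqrt{l/N}\,\Xi$ with a small $c$.

\begin{lemma}[Quantile bound]\label{lem:quantile}
If $R$ is tame, then for every $z\in\mathbb R$,
\[
\Pr[\sS-R\le\mu+z\sigma-K\zeta]\le\Phi(z)\le\Pr[\sS+R\le\mu+z\sigma+K\zeta].
\]
\end{lemma}
The case $R=0$ is a known quantile coupling inequality; see \cite{MZ}. We include its derivation.

\begin{proof}
It suffices to prove the right inequality, since the left one follows by applying it to $-\sS$ and $-z$.

Let $R=0$. Feller's form of Cram\'er's theorem \cite{Fel} gives, for $x\ge0$ with $1+x\le c\sigma$,
\[
\Pr[\sS-\mu>x\sigma]=(1-\Phi(x))\exp\big(O((1+x)^3/\sigma)\big),
\]
and the same for $-\sS$. For small $c$ these tail probabilities are at most $\frac34$. On that range $\logit p:=\log\frac p{1-p}$ is a Lipschitz function of $\log p$. Hence
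\[
\big|\logit\Pr[\sS\le\mu+x\sigma]-\logit\Phi(x)\big|\le K(1+|x|)^3/\sigma\qquad\text{if }1+|x|\le c\sigma .
\]
The derivative of $\logit\Phi(x)$ is at least $c(1+|x|)$. Choose a large $K_1$, and then a large $K_2\ge2K_1$. If $\sigma\ge K_2(1+|z|)$, then $x=z+K_1\zeta/\sigma$ satisfies $\Pr[\sS\le\mu+x\sigma]\ge\Phi(z)$. If $\sigma<K_2(1+|z|)$, then $|z|\sigma\le K\zeta$, and Bernstein's inequality gives $\Pr[\sS-\mu>K\zeta]\le1-\Phi(z)$ for large $K$.

For general $R$, apply the case $R=0$ at $z+1/(1+\sigma)$. This gives $x=\mu+z\sigma+K\zeta$ with
\[
\Pr[\sS\le x]\ge\Phi(z)+e^{-K\zeta}/(1+\sigma).
\]
On the other hand,
\[
\Pr[\sS\le x,\ \sS+R>x+j]\le\sum_{l\ge0}\Pr\big[x-l-1\le\sS\le x-l,\ R>j+l\big]\le\frac{Ke^{-cj}}{1+\sigma}.
\]
Take $j$ to be a large multiple of $\zeta$.
\end{proof}

\section{Proof of the General Formula in Theorem~\ref{thm:main}}\label{sec:pfmain}
Call a family $Q=(Q_s)$ of distributions on the sets $\cY_s$ \emph{interior} if all $Q_s(y)\ge c$. For such a family put $Q^n:=\prod_iQ_{s_i}$ and $\iota:=\ell-\log Q^n(Y^n)$, and define
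\[
D(k):=\sum_sn_sD(Q_{k,s}\|Q_s),\quad\hat D(\tau):=\sum_sn_sD(\tau_{s,\cdot}/n_s\|Q_s),\quad v(k):=\sum_ak_a\Var_{W_a}\Big[\log\frac{W_a}{Q_s}\Big].
\]
For a codeword of composition $k$, $\iota$ is a bounded sum with mean $I(k)+D(k)$ and variance $v(k)$. Both are linear in $k$ with bounded coefficients. Also $D(k)\asymp\sum_sn_s|Q_{k,s}-Q_s|^2$, and similarly for $\hat D$. The triangle inequality in $L^2$ and $r\log^2r\le(r-1)^2$ give
\begin{equation}
\big|\sqrt{V(k)}-\sqrt{v(k)}\big|\le\Big(\sum_sn_s\Exp_{Q_{k,s}}\log^2\frac{Q_{k,s}}{Q_s}\Big)^{1/2}\le K\sqrt{D(k)} .\label{eq:Vv}
\end{equation}
By Stirling's formula, $Q^n(\cT_\tau)e^{\hat D(\tau)}\asymp\prod_s\sqrt{n_s}\prod_{y\in\cY_s}(1+\tau_{s,y})^{-1/2}$. For each $s$, either all $\tau_{s,y}\ge cn_s$, or $n_s\le K\hat D(\tau)$. Hence
\begin{equation}
c\le\cN\,Q^n(\cT_\tau)\,e^{\hat D(\tau)}\le K(1+\hat D(\tau))^d .\label{eq:stirling}
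\end{equation}

\subsection{Nearly Optimal Compositions}
For $k\in\cA$ put $L(k):=nC(t)-I(k)$. Put $G:=\max_\cA F$ and $u(k):=G-F(k)$.

\begin{lemma}\label{lem:hoffman}
All $k\in\Pi$ have the same output family $Q^*$, and it is interior. With $Q=Q^*$, every $k\in\cA$ satisfies $D(k)\le L(k)$ and lies within distance $K\sqrt{nL(k)}$ of $\Pi$.
\end{lemma}
\begin{proof}
Take $k^\circ\in\Pi$ with outputs $Q^*$, and let $\nu\ge0$ be a Lagrange multiplier for the cost ($\nu=0$ if $\Gamma=\infty$). If $\Gamma<\infty$, a cheapest composition costs at most $n(\Gamma-c)$, which gives $\nu\le K$. The Kuhn--Tucker conditions read
\[
D(W_a\|Q_s^*)-\nu b_a\le I(P_{k^\circ,s},W_s)-\nu\sum_xP_{k^\circ,s}(x)b_{s,x}
\]
for every letter $a$ of state $s$. So $D(W_a\|Q_s^*)\le K$, and $Q^*$ is interior. Summing with weights $k_a$ and using complementary slackness gives $I(k)+D(k)\le nC(t)$. Thus $D\le L$, and $Q^*$ is unique.

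Consequently $\Pi$ is cut out of $\cA$ by the linear equations $n_sQ_{k,s}=n_sQ_s^*$ and $\sum_a(k_a-k_a^\circ)H(W_a)=0$, where $H$ is entropy. At $k\in\cA$ the first equations have residual at most $K\sqrt{nL}$. Since
\[
H(Q_{k,s})-H(Q_s^*)=-D(Q_{k,s}\|Q_s^*)-\langle Q_{k,s}-Q_s^*,\log Q_s^*\rangle
\]
and $L\le Kn$, so does the last. Hoffman's theorem \cite{Hof} bounds the distance to a nonempty polyhedron by a constant times the residual. The constant depends only on the coefficient matrix, which here depends only on $W$ and $b$.
\end{proof}

\begin{lemma}\label{lem:geometry}
Under (i), (ii) or (iii), there are an interior $Q$, a compact convex $B\subseteq\cA$ and $k^*\in B$ such that
\begin{enumerate}
\item[(G1)] $u(k)\le K\zeta$ for $k\in B$;
\item[(G2)] $D(k)\le K(u(k)+\zeta)$ for $k\in\cA$;
\item[(G3)] every $k\in\cA$ lies in $k^*+T(B-k^*)$, where $T=K(u(k)+\zeta)^2\ge1$.
\end{enumerate}
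\end{lemma}
\begin{proof}
We take $B=\{\psi\le1\}$ for a continuous convex $\psi\ge0$ on $\cA$ with $\psi(k^*)=0$ and $\psi\le K(u+\zeta)^2$. Then (G3) follows by convexity.

\emph{Case $z<0$.} Let $Q=Q^*$, and let $k^*\in\Pi$ attain $v^*:=nV^-(t)$. Note that $V=v$ on $\Pi$. We claim that
\begin{equation}
v^*-v(k)\le K\sqrt{v^*L(k)} .\label{eq:vlow}
\end{equation}
This is trivial if $v^*=0$, and it follows from Lemma~\ref{lem:hoffman} if $v^*\ge\eta n$. If $\Gamma=\infty$, apply that lemma to each state separately. A state with $V_s^-=0$ contributes at most zero to the left side. Any other state contributes at most $K\sqrt{n_sL}$ and has $n_s\le Kv^*$. This proves the claim.

Put $\rho(k):=|z|(\sqrt{v(k)}-\sqrt{v^*})_+$. By \eqref{eq:Vv} and \eqref{eq:vlow},
\[
F(k^*)-F(k)=L(k)+\rho(k)+O\big(|z|\sqrt{L(k)}\big).
\]
Hence $G\le F(k^*)+K\zeta$ and $L+\rho\le K(u+\zeta)$. The function $\rho^2$ is convex in $v$, so $\psi:=L+\rho^2$ has all the required properties.

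\emph{Case $z\ge0$.} Let $k^*$ maximize $F$. We first find a constant $\theta>0$ such that, for each $s$, either $\min_{y\in\cY_s}Q_{k^*,s}(y)\ge\theta$ or $n_s\le K\zeta$.

Suppose $Q_{k^*,s}(y)<\theta$, and pick $x$ with $W_{s,x}(y)>0$. Move a fraction $\theta$ of the mass in state $s$ to $x$, and call the result $\bar k$. Since $Q_{\bar k,s}(y)\le2\theta$,
\[
I(\bar k)-I(k^*)\ge\theta n_s\big(D(W_{s,x}\|Q_{\bar k,s})-\log|\cY|\big)\ge\theta n_s\big(c\log\tfrac1\theta-K\big).
\]
Also $\sqrt{V(\bar k)}\ge\sqrt{V(k^*)}-K\sqrt{n_s}$. To restore admissibility, mix $\bar k$ with a cheapest composition, giving the latter the weight $w=K\theta n_s/n\le\frac12$. Call the result $k'$. By concavity, $I(k')\ge I(\bar k)-Kwn$. We have $k'\ge(1-w)\bar k$, and $\log^2(1-w+wr)\le2w(1+r)$ for $r\ge0$. The triangle inequality used in \eqref{eq:Vv} therefore gives
\[
\sqrt{V(k')}\ge\sqrt{1-w}\,\big(\sqrt{V(\bar k)}-K\sqrt{wn}\big)\ge\sqrt{V(\bar k)}-K\sqrt{n_s} .
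\]
Altogether, $0\ge F(k')-F(k^*)\ge\theta n_s(c\log\frac1\theta-K)-Kz\sqrt{n_s}$. For a small fixed $\theta$ this forces $n_s\le K\zeta$.

Let $Q_s=Q_{k^*,s}$ if its minimum is at least $\theta$, and let $Q_s$ be uniform on $\cY_s$ otherwise. Then $Q$ is interior and $D(k^*)\le K\zeta$. The function $\tilde F:=I+z\sqrt v$ is concave, and $|F-\tilde F|\le K\sqrt{\zeta D}$. Let $k'$ now be the midpoint of $k$ and $k^*$. Strong concavity of entropy gives
\[
I(k')\ge\tfrac12\big(I(k)+I(k^*)\big)+cD(k)-K\zeta ,
\]
and $D(k')\le D(k)+K\zeta$ by convexity. Therefore
\[
G\ge F(k')\ge\tfrac12\big(F(k)+G\big)+cD(k)-K\sqrt{\zeta D(k)}-K\zeta ,
\]
which is (G2). Now $\psi(k):=(\tilde F(k^*)-\tilde F(k))_++(D(k)-D(k^*))_+$ is convex, is at most $K(u+\zeta)$, and gives (G1).
\end{proof}

For any compact convex $B\subseteq\cA$, choose for each letter $a$ a point of $B$ that maximizes $k_a$, and let $k_B$ be the average of these points. Then $k\le Kk_B$ coordinatewise on $B$. Put
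\[
\Sigma_B:=\Sigma(k_B),\qquad\cC_B:=m(B)+\Sigma_B^{1/2}\mathbb B,\qquad B':=\tfrac12(k_B+B)\subseteq B .
\]
On $B'$ we have $\frac12\Sigma_B\preceq\Sigma(k)\preceq K\Sigma_B$. So $\bigcup_{k\in B'}\cE(k)$ contains a translate of $\frac12\cC_B$, and
\begin{equation}
\Psi(s^n,z)\ge\min_BF+\log(\vol\cC_B/\cN)-K .\label{eq:Psilow}
\end{equation}

\subsection{Direct Part}
\begin{proposition}\label{prop:direct}
Let $Q$ be interior and let $B\subseteq\cA$ be compact and convex, with $D\le K\zeta$ on $B$. There is a code with average error probability at most $\eps$ and
\[
\log M\ge\min_BF+\log(\vol\cC_B/\cN)-K\zeta ,
\]
whose codewords have compositions within distance $K$ of $B$. None of (i)--(iii) is needed.
\end{proposition}
\begin{proof}
Write $\|p\|_B:=|\Sigma_B^{-1/2}p|$. Choose $k_1,\dots,k_N\in B'$ so that the points $m(k_j)$ form a maximal $1$-separated subset of $m(B')$ in this norm. The balls of radius $2$ about them cover a translate of $\frac12\cC_B$. Hence $\vol\cC_B\le KN\sqrt{\det\Sigma_B}$.

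Round each $k_j$ down to integers, and give the remainder in each state to a cheapest letter. The result $\hat k_j$ is admissible and within distance $K$ of $k_j$. Rounding changes $m$, $\Sigma$, and the mean and standard deviation of $\iota$ by $O(1)$, and it preserves $D\le K\zeta$. Draw the codewords independently as follows: pick $j$ uniformly, then pick a uniform word of composition $\hat k_j$.

Let $\cI$ be a unit cube and $p\in\cI$. Given a codeword of composition $\hat k_j$, let
\[
\Xi:=\langle w,U-m(\hat k_j)\rangle,\qquad w:=\frac{\Sigma_B^{-1}(p-m(\hat k_j))}{\|p-m(\hat k_j)\|_B},
\]
with $w=0$ if $p=m(\hat k_j)$. Then $|w|\le1$ and $\Var\Xi\le K$, and $\Xi\ge\|p-m(k_j)\|_B-K$ whenever $U\in\cI$. Lemma~\ref{lem:local} and the separation of the points $m(k_j)$ give, on average over the codeword,
\begin{equation}
\Pr[U\in\cI]\le\frac K{N\sqrt{\det\Sigma_B}}\sum_je^{-\|p-m(k_j)\|_B}\le\frac K{\vol\cC_B}.\label{eq:density}
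\end{equation}

Let $g(y^n,\alpha)$ be the probability that a random codeword has $\iota\ge\alpha$ with the fixed output $y^n$. The ensemble is invariant under permutations that preserve $s^n$, so $g$ depends on $y^n$ only through its counts $\tau$. For fixed $\tau$, $\iota$ is a translate of $\ell$. A change of measure and \eqref{eq:density} give
\[
Q^n(\cT_\tau)\,g(y^n,\alpha)=\Exp\big[e^{-\iota}\,1\{\iota\ge\alpha,\ Y^n\in\cT_\tau\}\big]\le Ke^{-\alpha}/\vol\cC_B .
\]
Put $e^\gamma:=K(M-1)\cN/\vol\cC_B$. By the random-coding union bound \cite[Thm.~16]{PPV} and \eqref{eq:stirling}, the ensemble error probability is at most
\[
\Exp\min\{1,(M-1)g(Y^n,\iota)\}\le\Exp\min\{1,e^{\gamma+\hat D(\tau)-\iota}\}=\Pr[\iota-\hat D(\tau)-\mathsf E\le\gamma],
\]
where $\mathsf E$ is an independent standard exponential variable.

Condition on the transmitted codeword. Then $\hat D(\tau)\le K\zeta+K\sum_{s,y}(\tau_{s,y}-\Exp\tau_{s,y})^2/n_s$. By (T2) and (T3), $\hat D(\tau)+\mathsf E$ is at most $K\zeta$ plus a tame variable. By \eqref{eq:Vv}, $\Exp\iota+z\sqrt{\Var\iota}\ge F(k_j)-K\zeta$. Lemma~\ref{lem:quantile} now bounds the error probability by $\Phi(z)$ whenever $\gamma\le\min_BF-K\zeta$. Take the largest such $M$.
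\end{proof}

\subsection{Converse Part}
\begin{proposition}\label{prop:converse}
Let $Q,B,k^*$ be as in Lemma~\ref{lem:geometry}. Then $\log M^*(\eps;s^n)$ and $\Psi(s^n,z)$ are both at most $G+\log(\vol\cC_B/\cN)+K\zeta$.
\end{proposition}
\begin{proof}
By John's theorem \cite{John}, $\cC_B$ lies in a translate of an ellipsoid $A^{1/2}\mathbb B$ with $\sqrt{\det A}\le K\vol\cC_B$. Necessarily $A\succeq\Sigma_B\succeq\Id$. Write $\|p\|_A:=|A^{-1/2}p|$.

Let $k\in\cA$, $u=u(k)$ and $T=K(u+\zeta)^2$. By (G3), $k\le Tk'$ for some $k'\in B$, and
\begin{equation}
\Sigma(k)\preceq KTA,\qquad\|m(k)-m(k^*)\|_A\le2T .\label{eq:dilate}
\end{equation}
So the union in \eqref{eq:Psi} at $\gamma=G-u$ has volume at most $K(u+\zeta)^{2d}\vol\cC_B$. Maximizing over $u\ge0$ proves the bound on $\Psi$.

\emph{The auxiliary measure.} We have $\iota=\langle w,U\rangle+\text{const}$, where $|w|\le K$ and the last coordinate of $w$ is $1$. Put $\sigma_0^2:=w^\top Aw\ge1$. Let $p(\tau)$ be the point of $\mathbb R^d$ with first coordinates $\tau$ on the hyperplane $\iota=G$. Define
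\[
h(\tau):=\big(1+\|p(\tau)-m(k^*)\|_A\big)^{-d},\qquad\tilde Q(y^n):=\frac{h(\tau)}{\cN\,|\cT_\tau|}\quad\text{for }y^n\in\cT_\tau .
\]
The function $h$ varies by a bounded factor on unit cubes. As a quadratic form in $\tau$, the restriction of $\|\cdot\|_A^2$ to the hyperplane has determinant $\sigma_0^2/\det A$. Since $(1+|x|)^{-d}$ is integrable on $\mathbb R^{d-1}$, the total mass satisfies
\begin{equation}
\sum_{y^n}\tilde Q(y^n)\le\frac K\cN\int h(\tau)\,\mathrm d\tau\le\frac{K\vol\cC_B}{\cN\sigma_0}.\label{eq:mass}
\end{equation}

\emph{The likelihood ratio.} Fix an admissible codeword, with composition $k$, and let $u,T$ be as above. The variable $R:=|\Sigma(k)^{-1/2}(U-m(k))|$ is tame with respect to any bounded sum, by (T1). By \eqref{eq:dilate},
\[
\|p(\tau)-m(k^*)\|_A\le|\iota-G|+KT(1+R).
\]
For a small constant $\theta>0$, put $X:=\iota-(1-\theta)\hat D(\tau)-G$. Then $|\iota-G|\le|X|+\hat D(\tau)$. Using \eqref{eq:stirling} and $2d\log(1+\hat D)\le\theta\hat D+K$, we obtain
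\begin{equation}
\ell-\log\tilde Q(Y^n)\le G+X+d\log(1+|X|)+d\log\big(T(1+R)\big)+K .\label{eq:llr}
\end{equation}

Let $Q':=(1-\theta)Q_k+\theta Q$. The empirical distribution maximizes the likelihood, so $\hat D(\tau)\ge\log(Q'^n(Y^n)/Q^n(Y^n))$. Hence $X\le\sS-G$ for the bounded sum
\[
\sS:=\iota-(1-\theta)\log\frac{Q'^n(Y^n)}{Q^n(Y^n)} .
\]
Let $\mu$ and $\sigma^2$ be its mean and variance. Concavity of the logarithm gives
\[
\mu\le I(k)+D(k)-(1-\theta)^2D(k)\le I(k)+2\theta D(k).
\]
Since $|\log(Q'/Q)|\le|\log(Q_k/Q)|$, \eqref{eq:Vv} gives $|\sigma-\sqrt{V(k)}|\le K\sqrt{D(k)}$, with $K$ independent of $\theta$. By (G2), we can fix $\theta$ so small that
\[
\mu+z\sigma\le F(k)+3\theta D(k)+K\zeta/\theta\le G-u/2+K\zeta .
\]
By \eqref{eq:dilate} and (G2), also $\sigma\le K(u+\zeta)\sigma_0$. So $z':=z+c/\sigma_0$, with $c$ small, satisfies $\mu+z'\sigma\le G-u/4+K\zeta$. By Lemma~\ref{lem:quantile}, the event
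\[
X\le K\zeta-u/4-R
\]
has probability at least $\Phi(z')\ge\eps+e^{-K\zeta}/\sigma_0$. On this event,
\[
X+d\log(1+|X|)\le X+\tfrac12|X|+K\le K\zeta-u/8-R/2 .
\]
Moreover $d\log(T(1+R))\le K\zeta+u/8+R/2$ always. By \eqref{eq:llr}, there is thus one number $\gamma=G+K\zeta$ such that every admissible codeword satisfies
\begin{equation}
\Pr\big[\ell-\log\tilde Q(Y^n)\le\gamma\big]\ge\eps+e^{-K\zeta}/\sigma_0 .\label{eq:word}
\end{equation}

\emph{Conclusion.} Take a code with $M$ words and average error probability at most $\eps$. A word with decoding set $\mathcal D$ is decoded correctly with probability at most $\Pr[\ell-\log\tilde Q>\gamma]+e^\gamma\tilde Q(\mathcal D)$. Average over the words, and use \eqref{eq:mass} and \eqref{eq:word}:
\[
1-\eps\le1-\eps-\frac{e^{-K\zeta}}{\sigma_0}+\frac{Ke^\gamma\vol\cC_B}{M\cN\sigma_0}.
\]
The factor $\sigma_0$ cancels, and the bound on $M$ follows.
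\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By (G1) and (G2), the set $B$ of Lemma~\ref{lem:geometry} has $\min_BF\ge G-K\zeta$ and $\max_BD\le K\zeta$. By \eqref{eq:Psilow} and Propositions~\ref{prop:direct} and~\ref{prop:converse}, both $\log M^*$ and $\Psi$ equal $G+\log(\vol\cC_B/\cN)+O(\zeta)$.
\end{proof}

\section{Proof of the Explicit Expansions in Theorem~\ref{thm:explicit}}\label{sec:pfexplicit}
We may assume $n\ge K_1\zeta$ for a large constant $K_1$. Otherwise $\log M^*\le n\log|\cY|-\log(1-\eps)$ and all other terms are $O(\zeta)$. We have $\cN\asymp n^{(d-1)/2}$. In this section $\iota$, $v$ and $D$ refer to $Q^*$, so
\[
L(k)=D(k)+\sum_ak_a\delta_a,\qquad v(k)=\sum_ak_av_a .
\]
Let $\cL=\cL^{\sgn z}$ and $\kappa=\kappa^{\sgn z}$. Fix $k^\circ\in\Pi$ that is supported on $\cL$, has $k_a^\circ\ge cn$ on $\cL$, and attains $v^*:=nV^\pm(t)$ if $z\ne0$. Let $G_0$ be the sum of the first three terms of \eqref{eq:explicit}. Put $T:=K(u+\zeta)(1+1/|z|)$, with the last factor omitted if $z=0$.

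\subsection{Reduction to One Width}
For the upper bound on $\Psi$, we show in each case that $G\le G_0+K\zeta$, and we find an affine function $\varrho=\ell+(\text{affine function of }\tau)$ such that
\begin{equation}
|\Exp\varrho|+\sqrt{\Var\varrho}\le Tn^\kappa\qquad\text{whenever }u(k)\le u .\label{eq:width}
\end{equation}
By (G2), the mean of $\tau$ stays within $T\sqrt n$ of a fixed point. So in the coordinates $(\tau,\varrho)$, the union in \eqref{eq:Psi} at $\gamma=G-u$ lies in a box of volume $KT^dn^{(d-1)/2+\kappa}$. Maximizing over $u$ gives the upper bound.

For the lower bound we use \eqref{eq:Psilow} with a set $B$ on which $F\ge G_0-K\zeta$. In each case $(k_B)_a\ge cn$ on $\cL$, and within $B$ one can move mass $c\sqrt n$ between any two letters of $\cL$ with the same state. The symmetric convex set $\cC_B-\cC_B$ has volume at most $K\vol\cC_B$, by John's theorem. It contains $\mathbb B$ and the vectors
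\begin{equation}
c\sqrt{(k_B)_a}\,\big(\omega(a,y)-m_a\big),\qquad W_a(y)>0 .\label{eq:noise}
\end{equation}
It also contains $c\sqrt n\,(m_a-m_{a'})$ whenever mass $c\sqrt n$ can be moved between $a$ and $a'$ within $B$. It therefore contains a ball of radius $c\sqrt n$ in the span $\mathcal H$ of the differences $\omega(a,y)-\omega(a',y')$, where $a,a'\in\cL$ have the same state and $W_a(y)W_{a'}(y')>0$.

Since $\cL$ reaches every output, $\mathcal H$ projects onto the $\tau$-coordinates. If $\cL$ is not singular, then $\mathcal H=\mathbb R^d$ and $\vol\cC_B\ge cn^{d/2}$. If $\cL$ is singular, then $\mathcal H$ is the hyperplane parallel to the level sets of
\[
\varrho_\xi:=\ell-\sum_i\log\xi_{s_i}(Y_i)=\sum_ir_{a_i}(Y_i),\qquad r_a:=\log(W_a/\xi_s).
\]
In that case it suffices to find one vector of $\cC_B-\cC_B$ at distance $cn^\kappa$ from $\mathcal H$. For $\kappa=0$ the ball $\mathbb B$ provides it.

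\subsection{The Case $z=0$ or $v^*>0$}
Let $k'\in\Pi$ be nearest to $k$, so that $|k-k'|\le K\sqrt{nL}$. If $z=0$, then $G=G_0$, $L=u(k)$, and $k'$ vanishes outside $\cL$. If $z\ne0$, then $v^*\asymp n$, and \eqref{eq:Vv} gives
\[
F(k)\le G_0-L(k)+K|z|\sqrt{L(k)}-c|z|\,|v(k')-v^*|/\sqrt n .
\]
Since $F(k^\circ)=G_0$, we get $G=G_0+O(\zeta)$, $L\le T$ and $|v(k')-v^*|\le T\sqrt n$. Write each $P_{k',s}$ as a mixture of vertices of the polytope of capacity-achieving distributions. The vertices that do not attain $V_s^\pm$ have total weight at most $K|v(k')-v^*|/n$. In both cases, therefore,
\begin{equation}
k_a\le T\sqrt n\ \ \text{for }a\notin\cL,\qquad k_a\le T\ \ \text{for $a$ not tight}.\label{eq:counts}
\end{equation}
If $\kappa=\frac12$, then $\varrho=\iota-nC(t)$ satisfies \eqref{eq:width}. If $\kappa\le\frac14$, take $\varrho=\varrho_\xi$. Only letters that are not tight contribute to its mean. Only letters outside $\cL$ contribute to its variance, and if $\kappa=0$, only letters that are not tight. So \eqref{eq:counts} gives \eqref{eq:width}.

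Let $B$ consist of the compositions supported on tight letters and within distance $\sqrt n$ of $k^\circ$. On $B$ we have $L\le K$ and $|v(k)-v(k^\circ)|\le K\sqrt n$, so $F\ge G_0-K\zeta$. Mass $c\sqrt n$ can be moved from $\cL$ to any tight letter $a$, and $(k_B)_a\ge c\sqrt n$. Suppose $\cL$ is singular. If $\kappa=\frac12$, some tight $a$ has $\Exp r_a\ne0$, and $c\sqrt n\,(m_a-m_{a'})$ with $a'\in\cL$ is the required vector. If $\kappa=\frac14$, some tight $a$ has $r_a(y)\ne0=\Exp r_a$, and \eqref{eq:noise} is the required vector.

\subsection{The Case $z\ne0$, $v^*=0$ and $\kappa=0$}
Here $G\ge F(k^\circ)=nC(t)$. If $z<0$, then $F\le nC(t)-L/2-|z|\sqrt v+K\zeta$ by \eqref{eq:Vv}. If $z>0$, the channel is not exotic, so $v_a=0$ for all tight $a$. Then $v\le KL$ and $F\le nC(t)-L/2+K\zeta$. In both cases $G\le G_0+K\zeta$ and $L+\sqrt v\le T$, so $\varrho=\iota-nC(t)$ satisfies \eqref{eq:width}.

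Let $B$ consist of the compositions supported on $\cL$ and within distance $\sqrt n$ of $k^\circ$. On $B$ we have $v=0$ and $L\le K$, so $F\ge G_0-K\zeta$.

\subsection{The Exotic Case with $z>0$}
Here $\cL=\cL^0$, and $W_a=e^{C_s}Q_s^*$ on its support for $a\in\cL$. So $\cL$ is singular and $\varrho_\xi=\iota-nC(t)$. For a family $e=(e_s)$ put $\chi(e):=\sum_s\chi_s(e_s)/(2n_s)$. If each $e_s$ is a direction, the Cauchy--Schwarz inequality gives $v(e)^2\le2nJ(t)\chi(e)$. Equality holds on the ray through $(n_s\sqrt{J_s}\,\hat e_s)_s$, where $\hat e_s$ attains $J_s$. Therefore, over families of directions,
\begin{equation}
\max_e\big\{z\sqrt{v(e)}-\chi(e)\big\}=\max_{v\ge0}\Big\{z\sqrt v-\frac{v^2}{2nJ(t)}\Big\}=G_0-nC(t).\label{eq:qp}
\end{equation}
The maximum is attained at some $e^\circ$ with $|e^\circ|\asymp v(e^\circ)\asymp(nz)^{2/3}$.

Since $v=0$ on $\Pi$, Lemma~\ref{lem:hoffman} and \eqref{eq:Vv} give $v+V\le K\sqrt{nL}$. Since $G\ge nC(t)$, we have $L\le u(k)+z\sqrt V$. Hence $L\le K(u(k)+z^{4/3}n^{1/3})$, and $\varrho_\xi$ satisfies \eqref{eq:width} with $\kappa=\frac13$.

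Now consider any $k$ with $L\le K(1+z^{4/3}n^{1/3})$. Then $|\log(Q_k/Q^*)|\le K\sqrt{L/n}$, which is small because $n\ge K_1\zeta$. Expanding the divergence and the variance, and using $\sqrt{v_a}\le Kv_a$, we get
\begin{equation}
D(k)=\chi(k-k^\circ)+O(L^{3/2}/\sqrt n)=\chi(k-k^\circ)+O(\zeta),\qquad|V-v|\le K\big(L+v\sqrt{L/n}\big)\le KL .\label{eq:fine}
\end{equation}

Apply this to a maximizer $k$ of $F$. It has $L\le z\sqrt V$, so $z\sqrt V\le z\sqrt v+Kz^2$. Let $j\le KL$ be its mass on letters that are not tight. Then
\[
G\le nC(t)-cj-\chi(k-k^\circ)+z\sqrt{v(k)}+K\zeta .
\]
Moving this mass to $\cL$ turns $k-k^\circ$ into a family of directions. It changes $\chi$ by at most $Kj\sqrt{L/n}\le cj/2$, and it changes $z\sqrt v$ by at most $Kz\sqrt j\le cj/2+Kz^2$. By \eqref{eq:qp}, $G\le G_0+K\zeta$.

Finally, let $B$ consist of the compositions $k^\circ+e^\circ+f$, where $f$ is supported on $\cL$, sums to zero in each state, and has $|f|\le\sqrt n$. Adding $\pm f$ preserves directions and does not change $v$. So optimality of $e^\circ$ gives $\chi(e^\circ+f)=\chi(e^\circ)+\chi(f)=\chi(e^\circ)+O(1)$. On $B$, \eqref{eq:Vv} and \eqref{eq:fine} give
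\[
z\big|\sqrt V-\sqrt v\big|\le Kz\min\{\sqrt L,\,L/\sqrt v\}\le K\zeta ,
\]
and hence $F\ge G_0-K\zeta$. Some letter with $v_a>0$ has $(k_B)_a\ge c(nz)^{2/3}$. So \eqref{eq:noise} gives a vector at distance $c(nz)^{1/3}$ from $\mathcal H$. This completes the proof of Theorem~\ref{thm:explicit}.\hfill$\square$

\section{Proofs of the Results for Random States}\label{sec:pfrandom}
Put $\lambda(s^n,z):=\log M^*(\Phi(z);s^n)$. Deleting a worst codeword shows that $\eps^*(M;s^n)$ is nondecreasing in $M$. So $\lambda(s^n,Z)<\log M$ if and only if $\Phi(Z)<\eps^*(M;s^n)$. Since $\Phi(Z)$ is uniform,
\begin{equation}
\eps^*(M)=\Pr[\lambda(S^n,Z)<\log M].\label{eq:identity}
\end{equation}

\subsection{General States}
\begin{proof}[Proof of Theorem~\ref{thm:general}]
Part (a) follows from \eqref{eq:identity} and Theorem~\ref{thm:main}. For (b), \eqref{eq:identity} shows that
\[
\Lambda(\eps,\beta)=\sup\big\{r:\ \limsup_n\Pr[\lambda(S^n,Z)<nC_\eps+n^\beta r]\le\eps\big\}.
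\]
This supremum does not change if $\lambda$ is perturbed by a term that is $o(\sqrt n)$ in probability. So it suffices to prove
\begin{equation}
\lambda(s^n,z)=nC(t)+z\sqrt{nV^\pm(t)}+o(\sqrt n),\label{eq:second}
\end{equation}
uniformly in $s^n$ and for bounded $z$.

Every nonempty union in \eqref{eq:Psi} has volume between $c$ and $Kn^d$, so $\Psi=G+O(\log n)$. By Lemma~\ref{lem:hoffman} and \eqref{eq:Vv},
\[
F(k)\le nC(t)+z\sqrt{nV^\pm(t)}-L(k)+K|z|\,(nL(k))^{1/4}.
\]
Hence $G=nC(t)+z\sqrt{nV^\pm(t)}+O(n^{1/3})$. This proves \eqref{eq:second} wherever Theorem~\ref{thm:main} applies with a given $\eta$.

Otherwise $z<0$ and $V^-(t)<\eta$. Then $\lambda(s^n,z)\le\lambda(s^n,0)\le nC(t)+O(\log n)$. Proposition~\ref{prop:direct}, with $B$ a single point of $\Pi$, gives $\lambda(s^n,z)\ge nC(t)-|z|\sqrt{\eta n}-O(\log n)$. Let $n\to\infty$ and then $\eta\to0$.
\end{proof}

\subsection{I.i.d.\ and Markov States}
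\begin{proof}[Proof of Theorem~\ref{thm:iid}]
Put $\Delta_n:=\sum_i(C_{S_i}-C(\pi))$. By the Poisson equation, a centered additive functional of the chain is a martingale with bounded increments plus a bounded term. This gives $\Exp|T_{S^n}-\pi|^3=O(n^{-3/2})$, and it shows that $\Delta_n$ is bounded if $V^*=0$. If $V^*>0$, the Berry--Esseen theorem for Markov chains \cite{Nag} gives
\begin{equation}
\sup_x\big|\Pr[\Delta_n\le x\sqrt{nV^*}]-\Phi(x)\big|=O(n^{-1/2}).\label{eq:BE}
\end{equation}

Call $S^n$ \emph{good} if $|T_{S^n}-\pi|\le n^{-1/3}$. This fails with probability $O(n^{-1/2})$. For good $S^n$, let
\[
Z':=Z\sqrt{V^{\sgn Z}(T_{S^n})/V^{\sgn Z}(\pi)},
\]
where $0/0:=1$; otherwise let $Z':=Z$. Given $S^n$, the laws of $Z'$ and $Z$ differ by $O(|T_{S^n}-\pi|)$ in total variation. So the laws of $(S^n,Z')$ and $(S^n,Z)$ differ by $O(n^{-1/2})$. Define
\[
f_n(x):=x\sqrt{nV^{\sgn x}(\pi)}+\alpha n^{1/3}x_+^{4/3}+\kappa^{\sgn x}\log n ,
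\]
with $\alpha=0$ if $W$ is not exotic. For good $S^n$, Theorem~\ref{thm:explicit} gives
\begin{equation}
\lambda(S^n,Z)=nC(\pi)+\Delta_n+f_n(Z')+O\big(1+Z'^2+\big|\log|Z'|\big|\big).\label{eq:good}
\end{equation}

Suppose $V^*>0$. The remainder in \eqref{eq:good} is integrable under the normal law. So \eqref{eq:identity} and \eqref{eq:BE} give, uniformly in $M$,
\begin{equation}
\eps^*(M)=\Exp\,\Phi\Big(\frac{\log M-nC(\pi)-f_n(Z)}{\sqrt{nV^*}}\Big)+O(n^{-1/2}).\label{eq:avg}
\end{equation}

In case (a), write $\log M=nC(\pi)+q\sqrt n+y$ with $y=O(\log n)$. Let $p(q)>0$ be the density of $\mathsf Y$ at $q$. A first-order Taylor expansion of \eqref{eq:avg} gives
\[
\eps^*(M)=\eps+\frac{p(q)}{\sqrt n}\Big(y-\Exp[\kappa^{\sgn Z}\,|\,\mathsf Y=q]\log n\Big)+O(n^{-1/2}),
\]
which proves (a).

In case (b), the third absolute moment of $f_n(Z)$ is $O(n)$. By a second-order Taylor expansion of $\Phi$, replacing $f_n(Z)$ with a normal variable of the same mean and variance changes \eqref{eq:avg} by $O(n^{-1/2})$. Hence
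\[
\log M^*=nC(\pi)+\Exp f_n(Z)+z\sqrt{nV^*+\Var f_n(Z)}+O(1).
\]
Now insert $\Exp f_n(Z)=\alpha\Exp[Z_+^{4/3}]n^{1/3}+\frac16\log n$ and $\Var f_n(Z)=\alpha^2\Var[Z_+^{4/3}]n^{2/3}+O(n^{1/3}\log n)$.

In case (c), let $\lambda_0:=nC(\pi)+f_n(z)$. For good $S^n$, $\lambda(S^n,Z)$ is a nondecreasing function of $Z'$. By Theorem~\ref{thm:explicit}, it equals $\lambda_0+O(1)$ at $Z'=z$. Changing $z$ by $O(n^{-1/2})$ changes $F$, and hence $\Psi$, by $O(1)$. So the same holds at $Z'=z\pm K_1/\sqrt n$. For large $K_1$ and then large $K$, we obtain
\[
\Pr[\lambda(S^n,Z)<\lambda_0-K]\le\eps<\Pr[\lambda(S^n,Z)<\lambda_0+K],
\]
and \eqref{eq:identity} finishes the proof.
\end{proof}

\appendix[Proof of Proposition~\ref{prop:counter}]
In the first state the channel is $W^\star$ of Example~\ref{eg:star}, with costs $(0,1,0)$. The second state has one output and no cost. Let $\Gamma=\frac14$ and $z=-1/\log2$. Let the first state occur $N$ times, and choose $n\asymp N$ so that
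\[
n\Gamma=N/2-\beta,\qquad\beta=3N^{2/3}-N^{1/3}\log N+O(1).
\]
Then $\cN=N^{7/2}$. Parametrize the compositions of the first state by $k_3=j=y^2N^{2/3}$ and $k_2=N/2-\beta-g$, with $y,g\ge0$. Put $F_0:=N\log2-2\beta^2/N$.

For $j,g=O(N^{2/3})$, a Taylor expansion gives
\[
I=N\log2-\frac{2(\beta+g-j/8)^2+\frac{15}{32}j^2}N+O(1).
\]
Within each half of the output alphabet, $Q_k$ varies by $O(j/N)$, so $\sqrt V=\sqrt j\log2+O(1)$. Therefore
\begin{equation}
F=F_0-\tfrac12N^{1/3}y(y-1)^2(y+2)-\tfrac12y^2\log N-\frac{g(4\beta+2g-j/2)}N+O(1).\label{eq:twowell}
\end{equation}
By Pinsker's inequality, $F\le N\log2-c(j^2+g^2)/N$ for all $j,g$. Together with \eqref{eq:twowell} and $2g^2-gj/2\ge-j^2/32$, this shows that $F\le F_0-cN^{1/3}$ unless $y\le2$ and $g\le KN^{2/3}$. In the latter range,
\[
F\le O(1)-cgN^{-1/3}+\begin{cases}F_0-c\sqrt j,&y\le\frac12,\\[2pt] F_0-\frac12\log N-c(j-N^{2/3})^2/N,&\frac12\le y\le2.\end{cases}
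\]

As coordinates for $U$, use six contrasts within the two halves of the output alphabet, the number of outputs in the second half, and $\ell$. The second-half count has mean $N/2-\beta-g+j/8$ and variance $O(j)$. The variable $\ell$ has constant mean and variance $j(\log2)^2$. Consider the compositions in each region for which $F$ is at least $F_0-u$, respectively $F_0-\frac12\log N-u$. Up to factors polynomial in $1+|u|$, their ellipsoids lie in a box whose sides are as follows:
\[
\begin{array}{c|ccc}
&\text{each contrast}&\text{second-half count}&\ell\\\hline
y\le\frac12&N^{1/2}&N^{1/3}&1\\
\frac12\le y\le2&N^{1/2}&N^{1/2}&N^{1/3}
\end{array}
\]
Both regions give the same bound, $\Psi\le F_0-\frac16\log N+O(1)$.

Now let
\[
B_1:=\{j=0,\ 0\le g\le N^{1/3}\},\qquad B_2:=\{|j-N^{2/3}|\le\sqrt N,\ g=0\}.
\]
By \eqref{eq:twowell}, $F\ge F_0-O(1)$ on $B_1$ and $F\ge F_0-\frac12\log N-O(1)$ on $B_2$. The set $\cC_{B_i}-\cC_{B_i}$ contains vectors of the orders listed in row $i$ along the respective coordinates. For the contrasts they come from the noise of the first two letters, for the count from moving within $B_i$, and for $\ell$ from $\mathbb B$ or from the noise of the third letter. Hence $\vol\cC_{B_1}\ge cN^{10/3}$ and $\vol\cC_{B_2}\ge cN^{23/6}$. Proposition~\ref{prop:direct} applies to each $B_i$, with $Q$ the output family at one of its points.

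On $B_1$ we have $V=0$. So there is a code with error probability at most $\eps/2$ and $\log M_1=F_0-\frac16\log N+O(1)$. On $B_2$ we have $\sqrt V\asymp N^{1/3}$, so raising the error probability to $\eps(1+N^{-1/4}/8)$ raises $F$ by at least $cN^{1/12}$. At that error probability there is thus a code with $M_2=\lfloor N^{1/4}\rfloor M_1$ words.

For words from the two codes, the mean second-half counts differ by at least $cN^{2/3}$. By Hoeffding's inequality, the decoder can tell which code was used, except with probability $e^{-cN^{1/3}}$. The union of the two codes therefore has average error probability at most
\[
\eps+\frac{\eps M_1/8-\eps M_1/2}{M_1+M_2}+e^{-cN^{1/3}}\le\eps
\]
for large $N$. Its size satisfies $\log(M_1+M_2)\ge\Psi+\frac14\log n-O(1)$.\hfill$\square$

\end{document}
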